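\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{fullpage}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\gt}{\mathfrak}
\newcommand{\ff}{\mathbb F}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\Sy}{\mathrm{Sy}}
\newcommand{\ind}{\mathrm{ind\,}}
\newcommand{\rk}{\mathrm{rk\,}}
\newcommand{\ord}{\mathrm{ord}\,}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\bc}{\mathbf c}
\newcommand{\GR}[2]{{\textrm{{\bf #1}}}_{#2}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\vskip1ex

\title[Semi-invariants of parabolic subalgebras]
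{Symmetric semi-invariants of parabolic subalgebras need not be finitely generated}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\gt p$ be a parabolic subalgebra of a simple Lie algebra $\gt g$ and
$\Sy(\gt p)$ the algebra spanned by the semi-invariants in its symmetric
algebra. It is known that $\Sy(\gt p)$ is often, but not always, a polynomial
ring. We show that Hilbert's fourteenth problem has a negative answer for
these algebras. If $\gt g$ is of type $\GR{E}{7}$ or $\GR{E}{8}$ and the Levi
part of $\gt p$ is of type $\GR{D}{4}$, then $\Sy(\gt p)$ is not finitely
generated, and the centre of the enveloping algebra of $[\gt p,\gt p]$ is not
Noetherian. The obstruction is a point of infinite order on an elliptic curve.
We also determine the symmetric invariants of the centraliser of a minimal
nilpotent element in type $\GR{E}{8}$, which is Yakimova's counterexample to
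the conjectures of Premet and Joseph. They form the algebra of joint covariants
of a binary cubic and a binary quartic.
\end{abstract}
\maketitle

\section{Introduction}

Let $\gt q$ be the Lie algebra of a connected algebraic group $Q$. The ground
field $\ff$ is algebraically closed and of characteristic zero. We regard the
symmetric algebra $\cS(\gt q)$ as the ring of polynomial functions on
$\gt q^*$ and set
$$
\cY(\gt q)=\cS(\gt q)^{\gt q}.
$$
The linear span of all $\gt q$-eigenvectors in $\cS(\gt q)$ is the algebra of
{\it symmetric semi-invariants}, $\Sy(\gt q)$. These two algebras are
isomorphic to the centre and to the semi-centre of the enveloping algebra of
$\gt q$, respectively (\cite{duflo}, \cite{rv}). The transcendence degree of
$\ff(\gt q^*)^Q$ is the {\it index} of $\gt q$.

Among non-reductive Lie algebras, the first ones to be examined are the
stabilisers arising from representations of reductive groups. Here a good deal
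is known about the index. Vinberg's inequality compares the index of a
representation with that of a stabiliser acting on the normal space to an
orbit. The cases of equality, known as good index behaviour, were studied by
Panyushev and Yakimova for symmetric pairs (\cite{py-gib}) and by de Graaf and
Yakimova for $\theta$-representations (\cite{gy}). For the adjoint
representation of a reductive Lie algebra $\gt g$ there is always an equality,
$\ind\gt g_e=\rk\gt g$, as Elashvili had predicted, see \cite{fan},
\cite{graaf}, \cite{ch-m}. But the index only counts the invariants. The
problem behind it is to understand the algebra that they form.

Two conjectures were made in this direction. Premet suggested that
$\cY(\gt g_e)$ is a polynomial ring for each nilpotent $e\in\gt g$. This holds
in types $\GR{A}{}$ and $\GR{C}{}$ (\cite{ppy}). Joseph suggested the same for
$\Sy(\gt p)$, where $\gt p\subset\gt g$ is a parabolic, or even a biparabolic,
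subalgebra. This holds for Borel subalgebras (\cite{j77}), in types $\GR{A}{}$
and $\GR{C}{}$, and in many other cases (\cite{fj}, \cite{j07}). The two
settings overlap if $e$ is a highest root vector, because then
$\gt g_e=[\gt p,\gt p]$ for a maximal parabolic $\gt p$, provided $\gt g$ is
simple and not of type $\GR{A}{}$. Yakimova (\cite{y07}) disproved both
conjectures by showing that for this element $\cY(\gt g_e)$ is not free in type
$\GR{E}{8}$. Later Charbonnel and Moreau (\cite{cm16}) found a non-free
$\cY(\gt g_e)$ in type $\GR{D}{7}$.

These examples leave untouched the more basic question of finite generation.
For an arbitrary Lie algebra it fails, as Dixmier deduced from Nagata's example
(\cite[4.9.20]{dix}). To the best of our knowledge, the question has remained
open for parabolic subalgebras, and the algebra of \cite{y07} has not been
described. In this paper we prove the following.
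\begin{itemize}
\item Suppose that $\gt g$ is of type $\GR{E}{7}$ or $\GR{E}{8}$ and the Levi
part of $\gt p$ is of type $\GR{D}{4}$. Then $\Sy(\gt p)=\cY([\gt p,\gt p])$ is
{\bf not finitely generated}. For every $n\in\BZ$ it needs a generator of weight
$n^2\varpi_1+(n+1)^2\varpi_6$, see Theorem~\ref{main}.
\item Suppose that $e$ is a minimal nilpotent element in type $\GR{E}{8}$. Then
$\cY(\gt g_e)$ is isomorphic to the algebra of joint covariants of a binary
cubic and a binary quartic. It is finitely generated and needs exactly $63$
generators, see Theorem~\ref{e8}.
\end{itemize}
Simple roots $\alpha_i$ and fundamental weights $\varpi_i$ are numbered as in
Bourbaki.

Both proofs begin by splitting off Heisenberg ideals. This device is classical.
It was applied along the Kostant cascade in \cite{j77} and to minimal nilpotent
elements in \cite{ppy}, \cite{y07}. Each step replaces an algebra of invariants
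by the Rees algebra of a filtration (Section~\ref{sec-heis}). For our parabolic
subalgebras one obtains two filtrations on the invariants of $\gt{so}_8$, which
are interchanged by triality. Taken separately, each of them has a polynomial
Rees algebra. The main observation, made in Section~\ref{sec-D4}, is that they
measure poles at two points of one and the same elliptic curve. The difference
of the points has infinite order. That such a point destroys finite generation
is an idea of Rees (\cite{rees}). The second theorem uses in addition the
Brieskorn--Slodowy theory of simple singularities (\cite{slodowy}). No computer
calculations are involved in our arguments. The number $63$ is quoted from
\cite{bp}.

We do not settle whether $\cY(\gt g_e)$ is finitely generated for all nilpotent
elements $e$. It would be interesting to decide this, starting with the orbit
$2A_1$ in type $\GR{E}{8}$.

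\section{Some remarks on Heisenberg ideals}\label{sec-heis}

Let $\gt a$ be an algebraic Lie algebra and $(E,\omega)$ a symplectic
$\gt a$-module. Consider
$$
\gt q=\gt a\ltimes(E\oplus\ff z),
$$
where $z$ is central and $[u,v]=\omega(u,v)z$ for $u,v\in E$. We identify $E$
with $E^*$ by $v\mapsto\omega(v,\cdot)$ and write the points of $\gt q^*$ as
triples $(\xi,v,z)$ with $\xi\in\gt a^*$. Define the moment map
$\mu\colon E\to\gt a^*$ and a rational map $r$ from $\gt q^*$ to $\gt a^*$ by
$$
\mu(v)(x)=\tfrac12\,\omega(v,x{\cdot}v),\qquad r(\xi,v,z)=\xi+z^{-1}\mu(v).
$$
By means of $r$, a rational function on $\gt a^*$ is regarded as a rational
function on $\gt q^*$. Note that $r$ is homogeneous of degree one.

For a non-zero $F\in\ff(\gt a^*)$ set
\begin{equation}\label{delta}
\delta(F)=\deg_s F(\xi+s\mu(v)),\quad\text{where $(\xi,v)\in\gt a^*\times E$ is generic}.
\end{equation}
Here $\deg_s$ is the order of the pole at $s=\infty$, and $\delta(0)=-\infty$.
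We have $\delta(F_1F_2)=\delta(F_1)+\delta(F_2)$.

\begin{prop}[cf. \cite{ppy}, \cite{y07}]\label{heis}
We have $\ind\gt q=\ind\gt a+1$ and
$$
\cY(\gt q)=\bigoplus_{n\ge0}\{F\in\cY(\gt a)\mid\delta(F)\le n\}\,z^n.
$$
\end{prop}
\begin{proof}
For $u,u'\in E$ and $x\in\gt a$,
$$
\exp(\mathrm{ad}\,u)u'=u'+\omega(u,u')z,\qquad
\exp(\mathrm{ad}\,u)x=x-x{\cdot}u-\tfrac12\,\omega(u,x{\cdot}u)z.
$$
Hence, if $z\ne0$, the orbit of $(\xi,v,z)$ under the Heisenberg group contains
exactly one point with $v=0$, namely $(r(\xi,v,z),0,z)$. The map $r$ is
$\gt a$-equivariant. This gives the formula for the index and the equality
$\cY(\gt q)[z^{-1}]=\cY(\gt a)[z^{\pm1}]$.

The substitution $(\xi,v,z)\mapsto(\xi,tv,t^2z)$ does not change $r$. Therefore
a sum $\sum F_nz^n$ with $F_n\in\cY(\gt a)$ is a polynomial on $\gt q^*$ if and
only if each summand is. Finally, $z^nF_n(\xi+z^{-1}\mu(v))$ is a polynomial
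exactly when $\delta(F_n)\le n$.
\end{proof}

\begin{rmk}\label{slice}
Suppose that a group $H$ acts linearly on $\gt a^*$ and $E$, the map $\mu$ is
$H$-equivariant, and $F$ is $H$-invariant. Let $E^\circ\subset E$ be a subspace
such that $H{\cdot}E^\circ$ is dense. Then $\delta(F)$ can be computed at a
generic point of $\gt a^*\times E^\circ$. Indeed, (\ref{delta}) holds on a dense
open $H$-stable subset of $\gt a^*\times E$, and any such subset meets
$\gt a^*\times E^\circ$.
\end{rmk}

The next statement is also well known.

\begin{lm}\label{semi}
Let $\gt p$ be a parabolic subalgebra and $\gt q=[\gt p,\gt p]$. If the weights
of $\gt p$ on $\cY(\gt q)$ span $(\gt p/\gt q)^*$, then $\Sy(\gt p)=\cY(\gt q)$.
\end{lm}
\begin{proof}
The centre of a Levi subalgebra is complementary to $\gt q$ and acts
semisimply, so $\Sy(\gt p)=\cS(\gt p)^{\gt q}$. An element $F$ of this algebra
Poisson commutes with $\cS(\gt q)$. If $g\in\cY(\gt q)$ is of weight
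$\chi\in(\gt p/\gt q)^*\subset\gt p^*$, then $0=\{F,g\}=g\,\partial_\chi F$,
where $\partial_\chi$ is the derivative in the direction of $\chi$. Thus $F$ is
constant along $(\gt p/\gt q)^*$, i.e., $F\in\cS(\gt q)$.
\end{proof}

\section{Basic facts concerning two filtrations in type D}\label{sec-D4}

Let $\gt m=\gt{so}_8$ and let $W,W',W''$ be its three simple $8$-dimensional
modules. Set $P=\cY(\gt m)$. We identify $\gt m^*$ with $\gt m$, with
$\Lambda^2W$, and with $\Lambda^2W'$. For $f\in P$ define
$$
d(f)=\deg_sf(\xi+s\,w_1{\wedge}w_2),\quad
\text{where $\xi\in\gt m^*$ and $w_1,w_2\in W$ are generic}.
$$
Using $W'$ instead of $W$, we obtain $d'(f)$. This section is devoted to the
algebra
\begin{equation}\label{R}
\cR=\bigoplus_{i,j\ge0}\{f\in P\mid d(f)\le i,\ d'(f)\le j\}\,t^it'^j\ \subset\ P[t,t'].
\end{equation}

\subsection{Coordinates.}
Let $\pm y_1,\ldots,\pm y_4$ be the weights of $W$. Changing the sign of $y_4$,
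if necessary, we may assume that the weights of $W'$ are $\pm y_i'$, where
\begin{align*}
2y_1'&=y_1+y_2+y_3+y_4, & 2y_2'&=y_1+y_2-y_3-y_4,\\
2y_3'&=y_1-y_2+y_3-y_4, & 2y_4'&=y_1-y_2-y_3+y_4.
\end{align*}
The substitution $y\mapsto y'$ is an involution. It acts on $P$ and
interchanges $d$ and $d'$. Let $\sigma_i$ be the $i$-th elementary symmetric
function of $y_1^2,\ldots,y_4^2$ and $a=y_1y_2y_3y_4$ the Pfaffian. Then
$P=\ff[\sigma_1,\sigma_2,\sigma_3,a]$. The images of these invariants under the
involution are denoted by $\sigma_i'$ and $a'$.

\begin{lm}\label{monomial}
The function $d$ is the weighted degree in the variables
$\sigma_1,\sigma_2,\sigma_3,a$, taken with the weights $2,2,2,1$.
\end{lm}
\begin{proof}
Up to signs, the $\sigma_i$ and $a^2$ are sums of minors of a matrix in
$\gt{so}(W)$. Since $w_1{\wedge}w_2$ has rank two, $d(\sigma_i)\le2$ and
$d(a)\le1$. It remains to see that the coefficients of $s^2,s^2,s^2,s$ in the
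four invariants are algebraically independent. On the lines
$(y_1+s\lambda,y_2,y_3,y_4)$ of the Cartan subalgebra they specialise to
$$
\lambda^2,\quad\lambda^2(y_2^2+y_3^2+y_4^2),\quad
\lambda^2(y_2^2y_3^2+y_2^2y_4^2+y_3^2y_4^2),\quad\lambda y_2y_3y_4,
$$
and these polynomials are independent.
\end{proof}

A direct calculation gives
$$
\sigma_1'=\sigma_1,\qquad 16a'=\sigma_1^2-4\sigma_2+8a,\qquad
\sigma_3'-\sigma_1a'=\sigma_3-\sigma_1a.
$$
(The invariants of degree six form a space of dimension four, and it is enough
to test the last identity at $y=(1,1,0,0)$, $(2,0,0,0)$, $(1,1,1,1)$,
$(1,1,1,0)$.) Set
$$
p=\sigma_1/4,\qquad c=(\sigma_3-\sigma_1a)/8,\qquad
A=p^2-a-a',\qquad B=aa'+2pc.
$$
These four elements are fixed by the involution, and $P=\ff[p,a,a',c]$. In the
original generators,
\begin{equation}\label{AB}
A=\tfrac14\sigma_2-\tfrac32a,\qquad
B=\tfrac1{16}\sigma_1\sigma_3-\tfrac14a\sigma_2+\tfrac12a^2,\qquad
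2c+pa=\tfrac14\sigma_3.
\end{equation}

Let $\nu$ be the weighted degree in $\sigma_1,\sigma_2,\sigma_3,a$ with the
weights $1,0,-1,-1$, and let $\nu'$ be its image under the involution. By
Lemma~\ref{monomial},
\begin{equation}\label{nu}
\nu(f)=d(f)-\tfrac12\deg f,\qquad\nu'(f)=d'(f)-\tfrac12\deg f
\end{equation}
for homogeneous $f$. Both $-\nu$ and $-\nu'$ are valuations. We have $\nu(p)=1$,
$\nu(a)=-1$, and $\nu(a')=2$.

The terms of highest $\nu$-degree in $A,B,c$ are proportional to $\sigma_2$,
$\sigma_1\sigma_3$, $\sigma_1a$. They are algebraically independent and of
$\nu$-degree zero. Hence $P_0:=\ff[A,B,c]$ is a polynomial ring and $\nu$
vanishes on all its non-zero elements. By symmetry, so does $\nu'$. Let $K$ be
the field of fractions of $P_0$ and set $P_K=K\otimes_{P_0}P$.

\subsection{An elliptic curve.}

\begin{lm}\label{curve}
There are a smooth projective curve $C$ of genus one over $K$ and points
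$Q,Q'\in C(K)$ such that
\begin{itemize}
\item[\sf(i)] $P_K$ is the coordinate ring of $C\setminus\{Q,Q'\}$;
\item[\sf(ii)] $\nu$ and $\nu'$ are the orders of the poles at $Q$ and $Q'$;
\item[\sf(iii)] the class of $Q-Q'$ has infinite order.
\end{itemize}
\end{lm}
\begin{proof}
Since $a+a'=p^2-A$ and $aa'=B-2cp$, the one-dimensional domain $P_K$ is
generated over $K$ by $p$ and $a-a'$, and
$$
(a-a')^2=(p^2-A)^2+8cp-4B.
$$
On the right stands the generic monic quartic in $p$ without a cubic term. It
has no multiple roots. Hence $P_K$ is the coordinate ring of a smooth affine
curve of genus one with two points at infinity. Both points are $K$-rational
and $p$ has simple poles there. The valuations $-\nu$ and $-\nu'$ are distinct,
trivial on $K$, and take the value $-1$ on $p$. This proves {\sf(i)} and
{\sf(ii)}.

The functions $X=a$ and $Y=c+pa$ generate $K(C)$ and satisfy
\begin{equation}\label{wei}
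Y^2=X^3+AX^2+BX+c^2.
\end{equation}
As $X$ has a pole at $Q'$, this point is the origin of the cubic. At $Q$ both
$X$ and $Y+c=\sigma_3/4$ vanish, so $Q=(0,-c)$. Assume that $Q$ has finite order
$N$. Then $N{\cdot}(0,-c)=0$ on every smooth specialisation of (\ref{wei}) over
$\ff$. But after a shift of $X$, every pair consisting of an elliptic curve and
a non-zero point on it is such a specialisation. Not all points are killed by
$N$, a contradiction.
\end{proof}

For $k,l\in\BZ$ set $P_{k,l}=\{f\in P\mid\nu(f)\le k,\ \nu'(f)\le l\}$. This is a
graded $P_0$-submodule of $P$.

\begin{prop}\label{psi}
\begin{itemize}
\item[\sf(i)] We have $P_{k,l}\ne0$ if and only if $k+l>0$ or $k=l=0$. Moreover,
$P_{0,0}=P_0$.
\item[\sf(ii)] For each $n\in\BZ$ we have $P_{n+1,-n}=P_0\psi_n$, where $\psi_n$
is homogeneous of degree $2n(n+1)$.
\end{itemize}
\end{prop}
\begin{proof}
First we check that an irreducible $g\in P_0$ remains prime in $P$. The ring
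$P[a^{-1}]$ is the quotient of $P_0[X^{\pm1},Y]$ by (\ref{wei}). It is free over
$P_0$, and a Weierstrass cubic over any field is integral. Hence $g$ is prime in
$P[a^{-1}]$. Furthermore, $a$ does not divide $g$, because $A,B,c$ are
algebraically independent modulo $a$.

Call an element of $K(C)$ {\it primitive} if its order is zero at each of these
primes $g$. Every line $Kf\subset P_K$ contains a primitive element $f_0$, which
is unique up to a factor from $\ff^\times$, and $Kf\cap P=P_0f_0$.

By Lemma~\ref{curve}, $P_{k,l}=P\cap L(kQ+lQ')$, and this module spans the
Riemann--Roch space $L(kQ+lQ')$ over $K$. The latter space has dimension $k+l$
if $k+l>0$. If $k+l\le0$ and $(k,l)\ne(0,0)$, it is zero, since $Q-Q'$ is not a
torsion class. This proves {\sf(i)}. It shows also that $P_{n+1,-n}$ is generated
by a primitive element $\psi_n$, which has to be homogeneous. We may take
$\psi_0=\psi_{-1}=1$.

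Let $Q_n$ be the point $(n+1){\cdot}Q$ in the group $C(K)$ with the origin $Q'$.
The divisor of $\psi_n$ is $(Q_n)+n(Q')-(n+1)(Q)$. Therefore
$\psi_{n+1}\psi_{n-1}/\psi_n^2$ has the divisor $(Q_{n+1})+(Q_{n-1})-2(Q_n)$. The
translate $X_n=X(\,\cdot-Q_n)$ of $X$ has the same divisor.

The section $(0,-c)$ passes through a smooth point of the cubic (\ref{wei})
unless $B=c=0$, which is a condition of codimension two. Over the local ring of
any prime $g\in P_0$, the smooth locus of (\ref{wei}) is a group scheme, see
\cite[Theorem~IV.5.3]{silv}, and the translation by $Q_n$ is an automorphism of
it. Since $X$ is primitive, so is $X_n$. The translation commutes with the torus
that defines the grading, hence $X_n$ is homogeneous of degree $4$. We conclude
that $\psi_{n+1}\psi_{n-1}\in\ff^\times X_n\psi_n^2$ and
$$
\deg\psi_{n+1}+\deg\psi_{n-1}=2\deg\psi_n+4.
$$
Together with the two initial values this gives $\deg\psi_n=2n(n+1)$.
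\end{proof}

\begin{ex}
Up to scalars, $\psi_1=a'$ and $\psi_2=(2c+pa')^2-a'^2(p^2-a)$. The involution
maps $\psi_n$ to $\psi_{-n-1}$. The $\psi_n$ are analogues of the division
polynomials, and the relation used in the proof is the familiar one for those.
\end{ex}

\begin{thm}\label{notfg}
The algebra $\cR$ is not finitely generated. More precisely, the elements
$$
\Psi_n=\psi_n\,t^{(n+1)^2}t'^{\,n^2},\qquad n\in\BZ,
$$
lie in $\cR$ and are linearly independent modulo the square of its augmentation
ideal $\cR_+$.
\end{thm}
\begin{proof}
For homogeneous $f$, assign to $ft^it'^j$ the bidegree
$(i-\frac12\deg f,\,j-\frac12\deg f)$. This is a $\BZ^2$-grading of $\cR$. In view
of (\ref{nu}), the substitution $t=t'=1$ identifies $\cR_{k,l}$ with $P_{k,l}$,
and $\Psi_n$ corresponds to $\psi_n$. By Proposition~\ref{psi}{\sf(i)}, if
$(n+1,-n)$ is a sum of two bidegrees occurring in $\cR$, then one of them is
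$(0,0)$. Hence the component of $\cR_+^2$ of this bidegree corresponds to
$(P_0)_+\psi_n$, which does not contain $\psi_n$. The bidegrees of the $\Psi_n$
are pairwise distinct, and the result follows.
\end{proof}

\section{Semi-invariants in the exceptional types}\label{sec-par}

Consider the chain of standard semisimple subalgebras
$$
\gt g^{(1)}=\GR{D}{4}\oplus\GR{A}{1}\ \subset\ \gt g^{(2)}=\GR{D}{6}\ \subset\
\gt g^{(3)}=\GR{E}{7}\ \subset\ \gt g^{(4)}=\GR{E}{8},
$$
which is obtained from $\GR{E}{8}$ by deleting successively $\alpha_8$,
$\alpha_1$, and $\alpha_6$. Let $\gt m$ be the ideal of type $\GR{D}{4}$ in
$\gt g^{(1)}$. Set $\beta_1=\alpha_7$, and for $k\ge2$ let $\beta_k$ be the highest
root of $\gt g^{(k)}$. Let $z_k$ be a root vector of weight $\beta_k$, let
$\gt s_k\cong\gt{sl}_2$ be the corresponding subalgebra, and $\ff^2_k$ its
defining module, with a weight basis $e_+,e_-$.

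The roots of $\gt g^{(k)}$ orthogonal to $\beta_k$ are those of $\gt g^{(k-1)}$.
The remaining positive root spaces form a Heisenberg algebra $E_k\oplus\ff z_k$.
Let $H_k$ be its group. The symplectic $\gt g^{(k-1)}$-modules $E_k$ are simple,
of dimensions $16$, $32$, and $56$. They decompose as follows:
\begin{equation}\label{branch}
E_2=W\otimes\ff^2_1,\qquad
E_3=W'\otimes\ff^2_2\ \oplus\ W''\otimes\ff^2_1,\qquad
E_4=\ff^{12}\otimes\ff^2_3\ \oplus\ \ff^{32}.
\end{equation}
Here $\ff^{12}=W\oplus(\ff^2_1\otimes\ff^2_2)$ is the defining module of
$\gt g^{(2)}=\gt{so}_{12}$, while $E_3$ and $\ff^{32}$ are its two half-spin
modules.

Let $\gt p_k\subset\gt g^{(k)}$ be the standard parabolic subalgebra whose Levi
part has the derived algebra $\gt m$. Set $\gt q_k=[\gt p_k,\gt p_k]$. Then
$$
\gt q_1=\gt m\oplus\ff z_1,\qquad
\gt q_k=\gt q_{k-1}\ltimes(E_k\oplus\ff z_k)\quad(k=2,3,4).
$$
Let $\mu_k$, $r_k$, $\delta_k$ be the objects attached to this decomposition in
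Section~\ref{sec-heis}. By means of the maps $r_i$ we regard the elements of $P$
and $z_1,\ldots,z_k$ as $\gt q_k$-invariant rational functions on $\gt q_k^*$.
Proposition~\ref{heis} shows that
\begin{equation}\label{incl}
\cY(\gt q_k)\subset P[z_1,z_2^{\pm1},\ldots,z_k^{\pm1}].
\end{equation}

\begin{lm}\label{table}
For a non-zero $f\in P$, the values of the functions $\delta_k$ are as follows:
\begin{center}
\begin{tabular}{|c||c|c|c|c|}
\hline
 & $f$ & $z_1$ & $z_2$ & $z_3$\\ \hline
$\delta_2$ & $d(f)$ & $1$ & & \\
$\delta_3$ & $d'(f)$ & $0$ & $1$ & \\
$\delta_4$ & $0$ & $1$ & $1$ & $1$\\ \hline
\end{tabular}
\end{center}
\end{lm}
\begin{proof}
Let $V$ be an orthogonal space and $v=w_+\otimes e_++w_-\otimes e_-\in V\otimes\ff^2$.
Up to non-zero constant factors, the moment map of $\gt{so}(V)\oplus\gt{sl}_2$
sends $v$ to a linear function, which is $w_+{\wedge}w_-$ on $\gt{so}(V)$ and
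takes the value $(w_-,w_-)$ on the positive root vector of $\gt{sl}_2$. With
$V=W$ we get the first line of the table.

Suppose now that $k=3$ or $4$. Write $E_k=E(-1)\oplus E(0)\oplus E(1)$ according to
the weights of $\gt s_{k-1}$. By (\ref{branch}), $E^\circ:=E(-1)\oplus E(1)$ equals
$V\otimes\ff^2_{k-1}$, where $V=W'$ for $k=3$ and $V=\ff^{12}$ for $k=4$. The
action map $E_{k-1}\otimes E(-1)\to E(0)$ is non-zero, since otherwise $E^\circ$
would be a $\gt g^{(k-1)}$-submodule. Up to a scalar there is only one
$\gt g^{(k-2)}$-equivariant map between these spaces, and it is given by the
Clifford multiplication by the vectors of $V$. Therefore, if $w_-\in V$ is not
isotropic, the map
$$
E_{k-1}\to E(0),\qquad u\mapsto u{\cdot}(w_-\otimes e_-)
$$
is bijective. It follows that $H_{k-1}{\cdot}E^\circ$ is dense in $E_k$. By
Remark~\ref{slice}, we may compute $\delta_k$ using $v\in E^\circ$.

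The subspace $E_{k-1}$ maps $E^\circ$ into $E(0)$, which is orthogonal to
$E^\circ$. Thus $\mu_k(v)$ vanishes on $E_{k-1}$. For generic $v\in E^\circ$ it does
not vanish on $z_{k-1}$. Hence $\delta_k(z_{k-1})=1$ and
\begin{equation}\label{line}
r_{k-1}(\xi+s\mu_k(v))=(\xi+s\mu_k(v))|_{\gt q_{k-2}}+O(s^{-1}).
\end{equation}

Let $k=3$. The restriction of $\mu_3(v)$ to $\gt m$ is a generic decomposable
element of $\Lambda^2W'$. Its value on $z_1$ is zero, because $\gt s_1$ acts on
$E^\circ$ trivially. Since $\xi$ is generic, adding $O(s^{-1})$ to it does not
change the leading term in $s$ of a polynomial evaluated at (\ref{line}). This
gives the second line.

Let $k=4$. The restriction of $\mu_4(v)$ to $\gt q_2\subset\gt{so}_{12}$ is given by
$w_+{\wedge}w_-$ with $w_\pm\in\ff^{12}$. Generically the projections of $w_+$ and
$w_-$ to $\ff^2_1\otimes e_-$ are linearly independent. The action on $\ff^{12}$
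identifies $E_2$ with $\mathrm{Hom}(\ff^2_1\otimes e_-,W)$, so an element of $H_2$
removes the $W$-components of both vectors. Applying Remark~\ref{slice} once
more, we may assume that $w_\pm$ are generic vectors of $\ff^2_1\otimes\ff^2_2$.
Then $w_+{\wedge}w_-$ is a generic decomposable element of
$\gt{so}_4=\gt s_1\oplus\gt s_2$. As a linear function, it vanishes on $\gt m$ and
$E_2$. It does not vanish on $z_1$ or $z_2$, since the decomposable elements span
$\gt{so}_4$. Thus along (\ref{line}) the $E_2$-component is bounded and $z_2$ has
degree one, and the application of $r_2$ again contributes only $O(s^{-1})$.
After it, $z_1$ has degree one and the $\gt m$-component is
$\xi|_{\gt m}+O(s^{-1})$. This is the third line.
\end{proof}

\begin{thm}\label{main}
Let $\gt g$ be of type $\GR{E}{7}$ or $\GR{E}{8}$ and let $\gt p\subset\gt g$ be a
parabolic subalgebra with the Levi part of type $\GR{D}{4}$.
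\begin{itemize}
\item[\sf(i)] The algebra $\Sy(\gt p)=\cY([\gt p,\gt p])$ is a polynomial ring over
$\cR$, in one variable for $\GR{E}{7}$ and in two variables for $\GR{E}{8}$.
\item[\sf(ii)] For each $n\in\BZ$ there is a homogeneous semi-invariant of weight
$n^2\varpi_1+(n+1)^2\varpi_6$, which is not a polynomial in semi-invariants of
smaller degrees. Its degree is $5n^2+6n+2$ for $\GR{E}{7}$ and $8n^2+10n+4$ for
$\GR{E}{8}$.
\end{itemize}
In particular, $\Sy(\gt p)$ is not finitely generated.
\end{thm}
\begin{proof}
Up to conjugation, $\gt p$ is $\gt p_3$ or $\gt p_4$. The connected centre of the
Levi subgroup acts on the right hand side of (\ref{incl}). It fixes $P$, and
the weights $\beta_i$ of the $z_i$ are linearly independent. Hence
$\cY(\gt q_k)$ is spanned by the elements $fz_1^{n_1}\cdots z_k^{n_k}$ with
$f\in P$ that it contains. By Proposition~\ref{heis} and Lemma~\ref{table}, a
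non-zero element of this form lies in $\cY(\gt q_k)$ if and only if the first $k$
of the following inequalities hold:
$$
n_1\ge0,\qquad n_2\ge n_1+d(f),\qquad n_3\ge n_2+d'(f),\qquad n_4\ge n_1+n_2+n_3.
$$
Comparing with (\ref{R}), we get
\begin{align*}
\cY(\gt q_3)&=\cR[z_1z_2z_3], & &\text{where } t=z_2z_3,\ \ t'=z_3;\\
\cY(\gt q_4)&=\cR[z_1z_2z_3z_4^3,\,z_4], & &\text{where } t=z_2z_3z_4^2,\ \ t'=z_3z_4.
\end{align*}
The weights of the displayed monomials span $(\gt p_k/\gt q_k)^*$, so {\sf(i)}
follows from Lemma~\ref{semi}.

In both types $t$ is of weight $\varpi_6$ and $t'$ is of weight $\varpi_1$. Their
degrees are $2$ and $1$ for $\GR{E}{7}$, and $4$ and $2$ for $\GR{E}{8}$. The
elements $\Psi_n$ of Theorem~\ref{notfg} remain indecomposable in a polynomial
ring over $\cR$. Their weights and degrees are those stated in {\sf(ii)}.
\end{proof}

\begin{cor}
For these $\gt p$, the centre of the enveloping algebra of $[\gt p,\gt p]$ and the
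semi-centre of the enveloping algebra of $\gt p$ are not Noetherian.
\end{cor}
\begin{proof}
Both are isomorphic to $\Sy(\gt p)$ by \cite{duflo} and \cite{rv}. A connected
graded Noetherian algebra is finitely generated.
\end{proof}

\begin{rmk}
The failure is not visible on the level of the index or of rational invariants.
By Proposition~\ref{heis} and its proof, $\ind[\gt p,\gt p]=\rk\gt g$, just as for a
centraliser, and $\Sy(\gt p)[t^{-1},t'^{-1}]$ is a localisation of a polynomial
ring in $\rk\gt g$ variables.
\end{rmk}

\section{The minimal nilpotent orbit in type $\GR{E}{8}$}\label{sec-min}

Let $e$ be a highest root vector in the Lie algebra $\gt g$ of type $\GR{E}{8}$.
Then
$$
\gt g_e=\gt a\ltimes(E\oplus\ff z),
$$
where $\gt a$ is of type $\GR{E}{7}$, $E=\ff^{56}$, and $z=e$. We have to find the
function $\delta$ on $\cY(\gt a)$.

Consider a cubic and a quartic
$$
\phi=a_0u^3+a_1u^2+a_2u+a_3,\qquad\gamma=b_0u^4+b_1u^3+b_2u^2+b_3u+b_4.
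$$
The additive group $U$ acts on their coefficients by shifting $u$. The ring
$$
\cC=\ff[a_0,\ldots,a_3,b_0,\ldots,b_4]^U
$$
is the algebra of joint covariants of $\phi$ and $\gamma$. Equivalently, it is the
algebra of $\mathrm{SL}_2$-invariants of three binary forms of degrees $1,3,4$. It
is finitely generated by Gordan's theorem, and the minimal number of generators
is $63$ by \cite{bp}. We will need two gradings of $\cC$:
$$
\wt_7\,a_i=4i,\quad\wt_7\,b_j=4j+2;\qquad\qquad\wt_6\,a_i=3i-1,\quad\wt_6\,b_j=3j.
$$

\subsection{Two simple singularities.}
The link with $\GR{E}{7}$ is provided by the surfaces
\begin{equation}\label{surf}
y^2=x^3+\phi(u)x+\gamma(u).
\end{equation}
The subfamily with $a_0=1$, $a_1=0$ is the semiuniversal deformation of the
singularity $y^2=x^3+u^3x$ of type $\GR{E}{7}$. The subfamily with $a_0=0$,
$b_0=1$, $b_1=0$ is the semiuniversal deformation of the singularity
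$y^2=x^3+u^4$ of type $\GR{E}{6}$. The parameters of the latter are
$$
\bc=(a_1,a_2,a_3,b_2,b_3,b_4),\quad\text{with the $\wt_6$-weights }\ 2,5,8,6,9,12.
$$
Let $\gt t_l$ be a Cartan subalgebra and $W_l$ the Weyl group of type
$\GR{E}{l}$, $l=6,7$. We use the following facts, see
\cite[\S\S\,2.5,\,6.5,\,8.7]{slodowy}.
\begin{itemize}
\item[\sf(a)] The base of the semiuniversal deformation of type $\GR{E}{l}$,
graded by $\wt_l$, is isomorphic to $\gt t_l/W_l$ with its usual grading. The
singular points of the fibre over the image of $h\in\gt t_l$ correspond to the
simple ideals in the centraliser of $h$ and have the same types. In particular,
the singular fibres lie over the zeros of the discriminant $\Delta_l$.
\item[\sf(b)] An $\ff^\times$-equivariant formal deformation of the singularity is
induced from the semiuniversal one by an equivariant map of the bases.
\end{itemize}
By {\sf(a)} and the Chevalley restriction theorem, $\cY(\gt a)$ is identified with
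the algebra of $U$-invariant polynomials on the hyperplane $a_0=1$. For
$f\in\cY(\gt a)$, let $\bar f\in\ff[\bc]$ be its restriction to the subspace
$a_0=b_0=1$, $b_1=0$. For a non-zero series $g\in\ff[[\bc]]$, let $\ord g$ be the
least $\wt_6$-weight of a monomial occurring in $g$.

\begin{lm}\label{order}
For a non-zero homogeneous $f\in\cY(\gt a)$ we have $\delta(f)=\deg f-\ord\bar f$.
\end{lm}
\begin{proof}
{\bf 1.} \ Let $v\in E$ be the sum of a highest and a lowest weight vector. The
decomposition $56=1+27+27+1$ with respect to $\GR{E}{6}$ shows that
$\gt a{\cdot}v+\ff v=E$. Hence a generic vector of $E$ is conjugate to a multiple
of $v$. Having identified $\gt a^*$ with $\gt a$, we see that $h=\mu(v)$ is a
non-zero multiple of $\varpi_7\in\gt t_7$. The invariant $b_0$ is of degree two,
so it is proportional to the Killing form, and we may assume that $b_0(h)=1$.

Since $f(\xi+sh)=s^{\deg f}f(h+s^{-1}\xi)$, the difference $\deg f-\delta(f)$ is the
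multiplicity of $f$ at $h$. The multiplicity does not change under the
restriction to $\gt a_h$, which is transversal to the orbit of $h$. The lowest
term of $f$ on $h+\gt a_h$ is $\gt a_h$-invariant, so the multiplicity is also
preserved by the restriction to $\gt t_7$. As $f$ is homogeneous, we may further
restrict it to the quadric $\{b_0=1\}\subset\gt t_7$. The stabiliser of $h$ in
$W_7$ is $W_6$, and the orthogonal projection identifies the formal germ of the
quadric at $h$ with the germ of $h^\perp=\gt t_6$ at zero.

The variables $\bc$ are coordinates on $\{b_0=1\}\subset\gt t_7/W_7$. The surface
$y^2=x^3+u^3x+u^4$, which lies over $\bc=0$, has a singular point of type
$\GR{E}{6}$. Since $-1\in W_7$, it follows from {\sf(a)} that $\bc=0$ is the image
of $h$. We obtain an isomorphism
$$
\lambda\colon\ff[[\bc]]\to I:=\ff[[\gt t_6]]^{W_6},
$$
which maps $\bar\Delta_7$ to a generator of the prime ideal $(\Delta_6)$, and
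$\deg f-\delta(f)$ is the multiplicity of $\lambda(\bar f)$ at $0\in\gt t_6$. It
remains to prove that $\lambda$ transforms $\ord$ into the multiplicity.

\vskip0.5ex\noindent
{\bf 2.} \ Let us construct another isomorphism, for which this is evident. The
surfaces (\ref{surf}) with $b_0=1$, $b_1=0$ form a deformation of the singularity
of type $\GR{E}{6}$ over $\ff[[a_0,\bc]]$. It is equivariant with respect to
$\wt_6$, where $u,x,y$ have the weights $3,4,6$. By {\sf(a)} and {\sf(b)}, it is
induced by an equivariant homomorphism $\kappa\colon I\to\ff[[a_0,\bc]]$. Modulo
$a_0$ the deformation is semiuniversal, so $\kappa$ becomes a graded isomorphism
$\kappa_0\colon I\to\ff[[\bc]]$.

In a $\wt_6$-homogeneous series each monomial in $\bc$ is accompanied by only one
power of $a_0$. Hence we can substitute $a_0=1$ into the images of the basic
invariants and get a homomorphism $\kappa_1\colon I\to\ff[[\bc]]$. Since
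$\wt_6\,a_0=-1$, for a homogeneous $g\in I$ the series $\kappa_1(g)$ is
$\kappa_0(g)$ plus terms of larger weights. Thus $\kappa_1$ is an isomorphism and
it transforms the multiplicity into $\ord$.

The polynomial
$D=\bar\Delta_7(a_0^2a_1,a_0^5a_2,a_0^8a_3,a_0^6b_2,a_0^9b_3,a_0^{12}b_4)$ vanishes
whenever the surface is singular. For $a_0\ne0$ this follows from {\sf(a)} by a
rescaling, and for $a_0=0$ from $\bar\Delta_7(0)=0$. The critical locus of our
formal deformation is finite over the base and its image is given by
$\kappa(\Delta_6)=0$. Hence $\kappa(\Delta_6)$ divides a power of $D$. Both series
are homogeneous, so $\kappa_1(\Delta_6)$ divides a power of $\bar\Delta_7$. These
two elements of $\ff[[\bc]]$ are prime, hence associated. We conclude that
$\tau=\lambda\circ\kappa_1$ is an automorphism of $I$ preserving $(\Delta_6)$.

\vskip0.5ex\noindent
{\bf 3.} \ Such an automorphism lifts to $\ff[[\gt t_6]]$ (cf. \cite{lyashko}).
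Indeed, the inclusion $I\subset\ff[[\gt t_6]]$ and its composition with $\tau$
define two Galois coverings. In codimension one both are ramified only over
$\Delta_6$, with index two. By Abhyankar's lemma, the normalisation of $I$ in a
compositum of the two fields is unramified in codimension one over each copy of
$\ff[[\gt t_6]]$. By the purity of the branch locus it coincides with each of
them, and this gives the lift. An automorphism of $\ff[[\gt t_6]]$ preserves the
multiplicity. Therefore $\lambda=\tau\circ\kappa_1^{-1}$ transforms $\ord$ into the
multiplicity.
\end{proof}

\subsection{The algebra of invariants.}

\begin{thm}\label{e8}
Let $e$ be a minimal nilpotent element in type $\GR{E}{8}$. Then
$\cY(\gt g_e)\cong\cC$. The standard grading of $\cY(\gt g_e)$ corresponds to
$\deg a_i=5i+1$, $\deg b_j=5j+4$. In particular, $\cY(\gt g_e)$ is finitely
generated and the minimal number of its generators is $63$.
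\end{thm}
\begin{proof}
For $F\in\cC[a_0^{-1}]$ homogeneous with respect to both gradings, set
$f=F|_{a_0=1}$ and $n=\wt_7F-\wt_6F$. If $a_0\ne0$, then each $U$-orbit meets the
hyperplane $a_1=0$ exactly once, hence
$\cC[a_0^{-1}]\cong\ff[a_0^{\pm1},a_2,a_3,b_0,\ldots,b_4]$. Since
$\wt_7\,a_0-\wt_6\,a_0=1$, the rule $F\mapsto fz^n$ defines an isomorphism
$$
\cC[a_0^{-1}]\to\cY(\gt a)[z^{\pm1}],
$$
and $\deg f=\wt_7F$.

The open set $b_0\ne0$ is swept out by the subspace $b_0=1$, $b_1=0$ under $U$
and the torus defining $\wt_7$. Both groups fix $a_0$. Thus $F\in\cC$ if and only
if the restriction of $F$ to this subspace has no pole at $a_0=0$. Write the
restriction as $\sum_ka_0^kF_k(\bc)$. Here $F_k$ is of weight $\wt_6F+k$ and
$\bar f=\sum_kF_k$. Hence $F\in\cC$ if and only if $\ord\bar f\ge\wt_6F$. By
Lemma~\ref{order} this means that $\delta(f)\le n$, and by
Proposition~\ref{heis} that $fz^n\in\cY(\gt g_e)$. Finally, the degree of $fz^n$ in
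$\cS(\gt g_e)$ is $2\,\wt_7F-\wt_6F$.
\end{proof}

\begin{ex}
The cubic and the quartic themselves, i.e., $a_0$ and $b_0$, correspond to $e$
and to the invariant of degree $4$ that comes from the Killing form of
$\GR{E}{7}$. Their Jacobian $4a_1b_0-3a_0b_1$ is of degree $10$, and the Hessian
$a_1^2-3a_0a_2$ of the cubic is of degree $12$.
\end{ex}

\begin{thebibliography}{33}

\bibitem{bp}
A.~E.~Brouwer and M.~Popoviciu.
Sylvester versus Gundelfinger.
{\it SIGMA}, {\bf 8}\,(2012), Paper 075.

\bibitem{ch-m}
J.-Y.~Charbonnel and A.~Moreau.
The index of centralizers of elements of reductive Lie algebras.
{\it Doc. Math.}, {\bf 15}\,(2010), 387--421.

\bibitem{cm16}
J.-Y.~Charbonnel and A.~Moreau.
The symmetric invariants of centralizers and Slodowy grading.
{\it Math. Z.}, {\bf 282}\,(2016), 273--339; Part II, {\tt arXiv:1604.01274}.

\bibitem{dix}
J.~Dixmier.
{\it Enveloping algebras}. North-Holland, Amsterdam, 1977.

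\bibitem{duflo}
M.~Duflo.
Op\'erateurs diff\'erentiels bi-invariants sur un groupe de Lie.
{\it Ann. Sci. \'Ecole Norm. Sup.} (4), {\bf 10}\,(1977), 265--288.

\bibitem{fj}
F.~Fauquant-Millet and A.~Joseph.
Semi-centre de l'alg\`ebre enveloppante d'une sous-alg\`ebre parabolique d'une
alg\`ebre de Lie semi-simple.
{\it Ann. Sci. \'Ecole Norm. Sup.} (4), {\bf 38}\,(2005), 155--191.

\bibitem{graaf}
W.~A.~de Graaf.
Computing with nilpotent orbits in simple Lie algebras of exceptional type.
{\it LMS J. Comput. Math.}, {\bf 11}\,(2008), 280--297.

\bibitem{gy}
W.~A.~de Graaf and O.~S.~Yakimova.
Good index behaviour of $\theta$-representations, I.
{\tt arXiv:1003.4162}, 2010.

\bibitem{j77}
A.~Joseph.
A preparation theorem for the prime spectrum of a semisimple Lie algebra.
{\it J. Algebra}, {\bf 48}\,(1977), 241--289.

\bibitem{j07}
A.~Joseph.
On semi-invariants and index for biparabolic (seaweed) algebras, II.
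{\it J. Algebra}, {\bf 312}\,(2007), 158--193.

\bibitem{lyashko}
O.~V.~Lyashko.
Geometry of bifurcation diagrams.
{\it J. Soviet Math.}, {\bf 27}\,(1984), 2736--2759.

\bibitem{ppy}
D.~Panyushev, A.~Premet, and O.~Yakimova.
On symmetric invariants of centralisers in reductive Lie algebras.
{\it J. Algebra}, {\bf 313}\,(2007), 343--391.

\bibitem{py-gib}
D.~I.~Panyushev and O.~S.~Yakimova.
The index of representations associated with stabilisers.
{\it J. Algebra}, {\bf 302}\,(2006), 280--304.

\bibitem{rees}
D.~Rees.
On a problem of Zariski.
{\it Illinois J. Math.}, {\bf 2}\,(1958), 145--149.

\bibitem{rv}
R.~Rentschler and M.~Vergne.
Sur le semi-centre du corps enveloppant d'une alg\`ebre de Lie.
{\it Ann. Sci. \'Ecole Norm. Sup.} (4), {\bf 6}\,(1973), 389--405.

\bibitem{silv}
J.~H.~Silverman.
{\it Advanced topics in the arithmetic of elliptic curves}.
Graduate Texts in Math., {\bf 151}, Springer, New York, 1994.

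\bibitem{slodowy}
P.~Slodowy.
{\it Simple singularities and simple algebraic groups}.
Lecture Notes in Math., {\bf 815}, Springer, Berlin, 1980.

\bibitem{fan}
O.~Yakimova.
The centralisers of nilpotent elements in classical Lie algebras.
{\it Funct. Anal. Appl.}, {\bf 40}\,(2006), 42--51.

\bibitem{y07}
O.~Yakimova.
A counterexample to Premet's and Joseph's conjectures.
{\it Bull. Lond. Math. Soc.}, {\bf 39}\,(2007), 749--754.

\end{thebibliography}
\end{document}
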